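# Short proofs of the Kliem–Löhr theorems on mark functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kliem and Löhr proved that the marked metric measure spaces admitting a mark function form a Polish space. We prove this, for their explicit metric, by one weak-compactness argument: draw the mark twice and pass to the limit. We also give short proofs of their criteria for a limit to have a mark function, and of their theorem that tree-valued Fleming–Viot processes have mark functions at all positive times. The last proof also covers Λ-resampling with selection.

## 1. Results and earlier work

### Setting

Fix a complete separable metric space $(I,d)$ of marks. An *mmm-space* $\mathcal X=(X,r,\mu)$ is a complete separable metric space $(X,r)$ with a finite Borel measure $\mu$ on $X\times I$. Write $|\mu|$ for its mass and $\nu$ for its marginal on $X$. Two mmm-spaces are identified if an isometry between the supports of these marginals, leaving marks unchanged, carries one measure to the other. Let $\mathbb M$ be the resulting set.

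The marked Gromov–Prohorov distance $d_{\rm mGP}$ is the infimum, over isometric embeddings into a common complete separable space $(E,r)$, of the Prohorov distance between the two measures on $(E\times I,r+d)$. We use two background facts from [DGP11, Theorem 2, Proposition 3.7, Lemma 3.4]. Neither concerns mark functions.

**(F1)** The metric $d_{\rm mGP}$ is complete and separable, and induces the marked Gromov-weak topology.

**(F2)** If $\mathcal X_n\to\mathcal X$, then all the spaces embed isometrically in one complete separable space $E$ so that $\mu_n\to\mu$ weakly on $E\times I$.

These are stated there for probability measures. Finite masses reduce to that case by normalisation, since the mass is 1-Lipschitz and spaces whose masses tend to zero converge to the null space. Fact (F2) also follows directly from the definition of $d_{\rm mGP}$: take nearly optimal spaces $E_n\supset X\cup X_n$, glue them along $X$, and complete.

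A *mark function* is a Borel map $\kappa:X\to I$ whose graph carries $\mu$. Let $\mathbb F\subset\mathbb M$ be the set of spaces that have one. Disintegrate $\mu(dx,du)=\nu(dx)K_x(du)$ and put

$$
\hat\mu(dx,du,dv)=\nu(dx)K_x(du)K_x(dv),\qquad
\beta(\mathcal X)=\int \bigl(1\wedge d(u,v)\bigr)\,d\hat\mu .
$$

The measure $K_x\otimes K_x$ is carried by the diagonal exactly when $K_x$ is a point mass, and $\delta_u\mapsto u$ is continuous. Hence

$$
\mathbb F=\{\beta=0\}. \tag{1}
$$

Let $F_m$ be the closure of $\{\beta\ge 1/m\}$. Put $f_m=1/d_{\rm mGP}(\cdot,F_m)$, with $f_m=0$ if $F_m$ is empty.

### The theorems

The main theorem is the following.

**Theorem A** ([KL, Theorem 2.2]). *The space $\mathbb F$ is Polish in the marked Gromov-weak topology. More precisely,*

$$
d_{\rm fGP}(\mathcal X,\mathcal Y)=d_{\rm mGP}(\mathcal X,\mathcal Y)+\sup_{m\ge1}\bigl(2^{-m}\wedge|f_m(\mathcal X)-f_m(\mathcal Y)|\bigr)
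$$

*is a complete metric on $\mathbb F$ inducing this topology.*

Its companion is a criterion for limits. For $\delta>0$ and $\varepsilon\in[0,\infty]$, consider the open set of pairs

$$
G_{\delta,\varepsilon}=\{((x,u),(y,v)):\ r(x,y)<\delta,\ d(u,v)>\varepsilon\}.
$$

Let $\mathbb M^{\delta,\varepsilon}$ consist of the spaces for which some measure $\mu'$ satisfies

$$
\mu'\le\mu,\qquad |\mu|-|\mu'|\le\varepsilon,\qquad (\mu'\otimes\mu')(G_{\delta,\varepsilon})=0. \tag{2}
$$

Let $\mathcal H$ be the set of continuous increasing functions $h:[0,\infty)\to[0,\infty]$ with $h(0)=0$.

**Theorem B** ([KL, Theorem 3.1]). *Let $\mathcal X_n\to\mathcal X$ in $\mathbb M$. Then $\mathcal X\in\mathbb F$ if and only if there is $h\in\mathcal H$ such that, for every $\delta>0$, we have $\mathcal X_n\in\mathbb M^{\delta,h(\delta)}$ for infinitely many $n$. In that case $\mathcal X\in\mathbb M^{\delta,h(\delta)}$ for every $\delta>0$.*

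Theorem C in Section 4 is the version for random spaces and processes [KL, Theorems 3.7 and 3.9]. Theorem D in Section 5 contains the Fleming–Viot results [KL, Theorems 4.3 and 4.4].

### Earlier work

These results are due to Kliem and Löhr [KL]. Their Fleming–Viot theorem repaired a gap in the proof of a claim from [DGP12, DGP13]. I know of no later proof of these results for mmm-spaces.

Their proof of Theorem A passes through the following steps:

1. a coupling representation of the Prohorov metric for finite measures (Remark 1.3);
2. a lemma transporting submeasures along couplings (Lemma 1.4);
3. a perturbation lemma for $\mathbb M^{\delta,\varepsilon}$ (Lemma 2.6);
4. quantitative estimates on $\beta$ (Proposition 2.7);
5. a decomposition of $\mathbb F$ by moduli of continuity, obtained from Lusin's theorem (Lemma 2.8).

There is related work for one fixed space $X$. Backhoff Veraguas, Beiglböck, Eder and Pichler [BBEP, Proposition 5.5] show that the probability measures carried by graphs form a Polish space. Eder [E] characterises these measures by a modulus defined as a supremum over self-couplings, which he studies using Lusin's theorem and composition of couplings. Lavenant and Savaré [LS, Section 3] also characterise them by self-couplings, and prove complete metrizability in the Wasserstein topology.

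### What is new

- **Theorem A.** All five steps above are replaced by Lemma 1, whose proof is one paragraph. It needs no modulus, no optimisation or composition of couplings, and no form of Lusin's theorem.
- **Theorem B.** Steps 1–3 and 5 are replaced by taking an open neighbourhood of a compact part of the graph.
- **Theorem C.** The portmanteau theorem replaces Skorokhod representation and a recursive construction of new moduli.
- **Theorem D.** One estimate for two ancestral lines replaces a Girsanov transform, a diffusion limit, Itô's formula and a separate generator expansion for Λ-models. The result is also stronger, since [KL] treats Λ-resampling only without selection.

No result of [KL] is assumed. Their further criterion involving a modulus of càdlàgness (Theorem 3.11), which their applications do not use, is not discussed here.

The objects $\beta$, $d_{\rm fGP}$ and $\mathbb M^{\delta,\varepsilon}$ come from [KL]. So do Lemma 2(a),(b), reproved below, and the idea of applying Doob's inequality to recent mutants on a time grid. Comparing two conditionally independent copies is the device of Yamada and Watanabe [YW]; see also [Ku]. Showing that all joint weak limits lie on the diagonal is familiar from Gyöngy and Krylov [GK].

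## 2. Proof of Theorem A

**Lemma 1.** *If $\mathcal X_n\to\mathcal X$ in $\mathbb M$ and $\mathcal X\in\mathbb F$, then $\beta(\mathcal X_n)\to0$.*

*Proof.* By (F2), assume that $\mu_n\to\mu$ weakly on $E\times I$. The $(x,u)$-marginal and the $(x,v)$-marginal of $\hat\mu_n$ both equal $\mu_n$. So the measures $\hat\mu_n$ are tight and have bounded mass. By Prohorov's theorem, every subsequence has a further subsequence converging weakly to some $\lambda$. The $(x,u)$- and $(x,v)$-marginals of $\lambda$ both equal $\mu$, which is carried by the graph of a mark function $\kappa$. Therefore

$$
u=\kappa(x)=v\qquad\lambda\text{-almost everywhere}.
$$

The function $1\wedge d(u,v)$ is bounded and continuous, so along the further subsequence $\beta(\mathcal X_n)\to\int(1\wedge d(u,v))\,d\lambda=0$. ∎

*Proof of Theorem A.* By (1), every point outside $\mathbb F$ lies in some $F_m$. By Lemma 1, no point of $\mathbb F$ does. Thus $\mathbb F=\mathbb M\setminus\bigcup_mF_m$ is a $G_\delta$ subset of a Polish space, and so is Polish.

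The textbook proof of this last implication gives the stated metric. The functions $f_m:\mathbb M\to[0,\infty]$ are continuous, and $\mathbb F$ is exactly the set where all of them are finite. Hence $\mathcal X\mapsto(\mathcal X,(f_m(\mathcal X))_m)$ is a homeomorphism from $\mathbb F$ onto the closed set

$$
\{(\mathcal X,a)\in\mathbb M\times\mathbb R^{\mathbb N}:\ a_m=f_m(\mathcal X)\text{ for all }m\}.
$$

The metric $d_{\rm fGP}$ is the pullback of the complete product metric $d_{\rm mGP}+\sup_m(2^{-m}\wedge|a_m-b_m|)$. ∎

This completes the proof of the main theorem. The remaining sections are independent of this one.

## 3. Proof of Theorem B

Call a set $S$ of marked points *$(\delta,\varepsilon)$-flat* if

$$
(x,u),(y,v)\in S,\quad r(x,y)<\delta\quad\Longrightarrow\quad d(u,v)\le\varepsilon .
$$

Then

$$
\mathcal X\in\mathbb M^{\delta,\varepsilon}\iff \mu(S^c)\le\varepsilon\ \text{ for some $(\delta,\varepsilon)$-flat Borel set }S. \tag{3}
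$$

Indeed, given $S$, take $\mu'=\mu|_S$ in (2). Given $\mu'$, take $S=\operatorname{supp}\mu'$, which is flat because $G_{\delta,\varepsilon}$ is open. Note also that $\mathbb M^{\delta,\varepsilon}$ grows when $\delta$ decreases or $\varepsilon$ increases.

**Lemma 2.**

(a) *If $\mathcal X\in\mathbb M^{\delta,\varepsilon}$, then $\beta(\mathcal X)\le\varepsilon(2+|\mu|)$.*

(b) *The set $\mathbb M^{\delta,\varepsilon}$ is closed.*

(c) *If $\mathcal X_n\to\mathcal X\in\mathbb F$ and $\varepsilon>0$, then there is $\delta>0$ such that $\mathcal X_n\in\mathbb M^{\delta,\varepsilon}$ for all large $n$.*

*Proof.* (a) Take $S$ as in (3). Outside a set of $\hat\mu$-measure at most $2\varepsilon$, both $(x,u)$ and $(x,v)$ lie in $S$, and then $d(u,v)\le\varepsilon$.

(b) Let $\mathcal X_n\in\mathbb M^{\delta,\varepsilon}$ converge to $\mathcal X$. Embed as in (F2), and take $\mu_n'$ as in (2). Since $\mu_n'\le\mu_n$, Prohorov's theorem gives a subsequence with a weak limit $\mu'$. The first two conditions in (2) pass to weak limits. So does the third, by the portmanteau theorem, because $G_{\delta,\varepsilon}$ is open.

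(c) Embed as in (F2). By inner regularity, the graph of the mark function of $\mathcal X$ contains a compact set $C$ with $\mu(C^c)<\varepsilon$. Let $U_\delta$ be the open $\delta$-neighbourhood of $C$ in $E\times I$.

For some $\delta$, the set $U_\delta$ is $(\delta,\varepsilon)$-flat. Otherwise, choose a violating pair for each $\delta=1/k$. By compactness of $C$, a subsequence of these pairs converges to points $(x,u),(x,v)\in C$ with $d(u,v)\ge\varepsilon$. This is impossible in a graph.

For this $\delta$, the portmanteau theorem gives $\limsup_n\mu_n(U_\delta^c)\le\mu(U_\delta^c)<\varepsilon$. Now apply (3). ∎

*Proof of Theorem B.* Suppose that $h$ exists. By (b), $\mathcal X\in\mathbb M^{\delta,h(\delta)}$ for every $\delta$. Letting $\delta\downarrow0$ in (a) gives $\beta(\mathcal X)=0$, so $\mathcal X\in\mathbb F$.

Conversely, let $\mathcal X\in\mathbb F$. By (c), there are $\delta_1>\delta_2>\cdots\to0$ such that, for each $k$, we have $\mathcal X_n\in\mathbb M^{\delta_k,1/k}$ for all large $n$. By linear interpolation, choose $h\in\mathcal H$ with

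$$
h(\delta_{k+1})=1/k\quad(k\ge1),\qquad h(\delta_1)=2+\sup_n|\mu_n| .
$$

If $\delta_{k+1}\le\delta\le\delta_k$, then $\mathbb M^{\delta_k,1/k}\subset\mathbb M^{\delta,h(\delta)}$. If $\delta\ge\delta_1$, take $S=\emptyset$ in (3). In both cases $\mathcal X_n\in\mathbb M^{\delta,h(\delta)}$ for all large $n$. ∎

Applied to constant sequences, Theorem B gives the decomposition of [KL] into closed sets, $\mathbb F=\bigcup_{h\in\mathcal H}\bigcap_{\delta>0}\mathbb M^{\delta,h(\delta)}$.

## 4. Random spaces and processes

Spaces of càdlàg paths carry the Skorokhod topology. At a left endpoint of the time interval, the left limit means the value there.

**Theorem C.** *Let $J\subset[0,\infty)$ be an interval. Let $\mathcal X^n$ and $\mathcal X$ be càdlàg $\mathbb M$-valued processes on $J$, with $\mathcal X^n\to\mathcal X$ in distribution. Suppose that for every $\varepsilon>0$ there are $h_{t,\varepsilon}\in\mathcal H$, $t\in J$, such that*

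$$
\limsup_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \mathbb P\bigl(\mathcal X^n_t\in\mathbb M^{\delta,h_{t,\varepsilon}(\delta)}\text{ for all }t\in J\bigr)\ge1-\varepsilon .
$$

*Suppose also that either $\mathcal X$ has almost surely continuous paths, or all the maps $t\mapsto h_{t,\varepsilon}(\delta)$ are continuous. Then almost surely $\mathcal X_t,\mathcal X_{t-}\in\mathbb F$ for all $t\in J$.*

*Proof.* Fix $\varepsilon$ and write $h_t=h_{t,\varepsilon}$. Let $A_\delta$ be the set of paths $e$ with $e_t\in\mathbb M^{\delta,h_t(\delta)}$ for all $t$. By the portmanteau theorem, there are $\delta_k\downarrow0$ with $\limsup_k\mathbb P(\mathcal X\in\overline{A_{\delta_k}})\ge1-\varepsilon$. By Fatou's lemma, with probability at least $1-\varepsilon$ the path $e$ of $\mathcal X$ lies in $\overline{A_{\delta_k}}$ for infinitely many $k$.

Fix such a path and such a $\delta=\delta_k$, and take $e^n\in A_\delta$ converging to $e$. Let $t\in J$, and let $y$ be $e_t$ or $e_{t-}$. Skorokhod convergence provides $t_n\to t$ with $e^n_{t_n}\to y$, and we may take $t_n=t$ if $e$ is continuous. Under either hypothesis, $h_{t_n}(\delta)\le h_t(\delta)+\delta$ for large $n$. By Lemma 2(b), $y\in\mathbb M^{\delta,h_t(\delta)+\delta}$.

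This holds for arbitrarily small $\delta$, so $\beta(y)=0$ by Lemma 2(a). Finally let $\varepsilon\downarrow0$. ∎

This is [KL, Theorem 3.9]. Constant paths give the criterion for random spaces, [KL, Theorem 3.7].

Both criteria are also stated in [KL] in terms of subsets $Y\subset X$ of nearly full mass on which $r(x,y)<\delta$ implies $d(\kappa(x),\kappa(y))\le h(\delta)$. Those versions follow from (3), because the graph of $\kappa$ over such a set is $(\delta,h(\delta))$-flat.

## 5. Tree-valued Fleming–Viot processes

Consider a population $U=\{1,\dots,N\}$, $N\ge2$, with types $\kappa_t(i)\in I$ and a pseudometric $r_t$. Identifying points at distance zero gives the mmm-space

$$
\mathcal X^N_t=\Bigl(U,\ r_t,\ \frac1N\sum_{i\in U}\delta_{(i,\kappa_t(i))}\Bigr).
$$

Fix constants $\gamma$ and $\theta$ that do not depend on $N$. The initial state is arbitrary. The population evolves as follows, with events driven by independent Poisson processes.

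- **Reproduction.** Each map $\sigma:U\to U$ occurs at a rate $q_N(\sigma)$. Then $\kappa(i)$ is replaced by $\kappa(\sigma(i))$, and $r(i,j)$ by $r(\sigma(i),\sigma(j))$. The rates are invariant under relabelling, meaning $q_N(\pi\sigma\pi^{-1})=q_N(\sigma)$ for every permutation $\pi$. The total rate of maps with $\sigma(1)=\sigma(2)$ is at most $\gamma$.
- **Mutation and selection.** Each $i\in U$ has a clock of rate $\theta$. When it rings, the type of $i$ and its distances to the others may change in any way. Nothing else changes.
- **Growth.** Between events, types are constant and distances between distinct individuals grow at a fixed speed of at least $1$.

**Theorem D.** *Suppose that a subsequence of $(\mathcal X^N)$ converges in distribution to a càdlàg process $(\mathcal X_t)_{t\ge0}$. Then almost surely $\mathcal X_t,\mathcal X_{t-}\in\mathbb F$ for all $t>0$.*

*Proof.* **Step 1: a flat set.** Fix $s\ge0$. For $t\ge s$, trace each individual back from time $t$ to time $s$ using the reproduction events only. Let $D_t$ be the set of individuals whose line meets a clock ring during $(s,t]$, and put $\xi_t=|D_t|/N$.

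Forwards in time, $D$ starts empty, becomes $\sigma^{-1}(D)$ when $\sigma$ occurs, and becomes $D\cup\{i\}$ when clock $i$ rings. The implication

$$
i,j\notin D_t,\quad\kappa_t(i)\ne\kappa_t(j)\quad\Longrightarrow\quad r_t(i,j)\ge t-s
$$

holds at $t=s$ and is preserved by each of the three mechanisms. So $\{(i,\kappa_t(i)):i\notin D_t\}$ is $(\delta,0)$-flat whenever $t-s\ge\delta$. By (3),

$$
t-s\ge\delta,\quad\xi_t\le\varepsilon\quad\Longrightarrow\quad\mathcal X^N_t\in\mathbb M^{\delta,\varepsilon}. \tag{4}
$$

**Step 2: two lines.** The drift of $|D|$ due to reproduction is

$$
\sum_{j\in D}\ \sum_\sigma q_N(\sigma)\bigl(|\sigma^{-1}(j)|-1\bigr).
$$

The inner sum does not depend on $j$, by symmetry, and its sum over all $j\in U$ is zero. So this drift vanishes. Clock rings can only enlarge $D$, so $\xi$ is a submartingale.

The moment $\mathbb E[\xi_{s+\tau}^2]$ is the probability that two independent uniformly chosen individuals both lie in $D_{s+\tau}$. Their lines coincide or merge with probability at most $1/N+\gamma\tau$. Given the lines, each meets a ring with probability at most $\theta\tau$, and these two events are independent if the lines are disjoint. Hence

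$$
\mathbb E[\xi_{s+\tau}^2]\le(\theta\tau)^2+(1/N+\gamma\tau)\,\theta\tau .
$$

Put $L=4\theta(\theta+\gamma)$. Doob's inequality gives

$$
\mathbb P\Bigl(\sup_{s\le t\le s+2\delta}\xi_t>\varepsilon\Bigr)\le\varepsilon^{-2}\bigl(L\delta^2+2\theta\delta/N\bigr). \tag{5}
$$

**Step 3: the limit.** For $T>\delta$, let $A$ be the set of paths that stay in $\mathbb M^{\delta,\varepsilon}$ throughout $(\delta,T)$. Every $t\in(\delta,T)$ satisfies $\delta\le t-s<2\delta$ for one of the times $s=0,\delta,\dots,(\lfloor T/\delta\rfloor-1)\delta$. By (4), (5) and a union bound,

$$
\mathbb P(\mathcal X^N\notin A)\le T\varepsilon^{-2}(L\delta+2\theta/N).
$$

The set $A$ is closed. Indeed, by Lemma 2(b), a Skorokhod limit of paths in $A$ lies in $\mathbb M^{\delta,\varepsilon}$ at its continuity points in $(\delta,T)$. These points are dense, so the same holds for all its values and left limits in $(\delta,T)$. The portmanteau theorem now gives

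$$
\mathbb P(\mathcal X\notin A)\le LT\delta\varepsilon^{-2}.
$$

Take $T_k=2^k$, $\varepsilon_k=2^{-k}$ and $\delta_k=2^{-4k}$. The bound becomes $L2^{-k}$. By the Borel–Cantelli lemma, the following holds almost surely: for every $t>0$, both $\mathcal X_t$ and $\mathcal X_{t-}$ lie in $\mathbb M^{\delta_k,\varepsilon_k}$ for all large $k$. Lemma 2(a) and (1) finish the proof. ∎

**Fleming–Viot dynamics with mutation and selection.** The tree-valued Moran model of [DGP12, Definitions 2.2 and 2.5] has the form above. Each map that sends one individual to another and fixes the rest has rate $\gamma/2$. The clock at $i$ is the union of its mutation times, of rate $\vartheta$, and the potential selection events that would replace $i$, of total rate $\alpha$. So $\theta=\vartheta+\alpha$, for both haploid and diploid selection.

In the setting of [DGP12], where $I$ is compact, their Theorem 3 states that these processes converge in distribution in path space to the tree-valued Fleming–Viot dynamics with mutation and selection, provided the initial states converge. This proviso is met by sampling $N$ individuals from the limiting initial state. Theorem D therefore gives [KL, Theorem 4.3]: almost surely, this process has a mark function at every time $t>0$.

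**Λ-Fleming–Viot processes.** Let $\Lambda$ be a finite measure on $[0,1]$. In the Λ-Cannings model, each set of $k\ge2$ individuals is replaced by offspring of a uniformly chosen member at rate

$$
\lambda_{N,k}=\int y^{k-2}(1-y)^{N-k}\,\Lambda(dy).
$$

By the binomial theorem, a given pair merges at rate

$$
\sum_{k=2}^N\binom{N-2}{k-2}\lambda_{N,k}=\Lambda([0,1]).
$$

So Theorem D applies to every limit point, with $\gamma=\Lambda([0,1])$ and $\theta=\vartheta+\alpha$. The case $\alpha=0$ is [KL, Theorem 4.4], and the case $\alpha>0$ extends it to selection. As in [KL], the existence of limit points is not part of the assertion.
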